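# Scalable stabilization and switching of colliding soliton sequences with generic Ginzburg-Landau gain-loss and three-pulse interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $J$ colliding sequences of nonlinear Schrödinger (NLS) solitons in waveguides with weak generic Ginzburg-Landau (GL) gain-loss. Earlier control schemes for $J>2$ excluded three-pulse interaction and relied on formal perturbation theory and simulations. We allow arbitrary intersequence coupling and keep the three-pulse terms. On a nonresonant frequency grid, the amplitudes obey a closed Lotka-Volterra (LV) model. For fully coupled sequences we find its stability window in closed form. The width of the window is independent of $J$, whereas without the three-pulse terms the window closes as $J$ grows. We then prove stabilization, and switching to any on-off pattern, for the coupled-NLS equations themselves, radiation included. The error is $O(\epsilon+e^{-cT})$, where $\epsilon$ is the gain-loss strength and $T$ is the time-slot width. At bounded total coupling per unit time, the constants are independent of $J$ and of the propagation distance. The required frequency spacing may depend on both.

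## I. Introduction

Solitons of the cubic NLS equation keep their shape under the combined action of dispersion and Kerr nonlinearity, which makes them natural carriers of information in optical waveguides [1]. The capacity of a line grows when several pulse sequences are sent at different frequencies. The sequences then collide repeatedly. If the waveguide has nonlinear gain or loss, each collision changes the amplitudes, and the accumulated changes must be controlled along with the emitted radiation.

Peleg and coworkers developed a control method based on LV models for the amplitudes. With a GL profile of linear loss, cubic gain, and quintic loss, they obtained stabilization and switching of two sequences [2,3], and of more sequences when the profile is narrowband [4]. The obstacle in the broadband case is that quintic loss couples three pulses at a time, with an effect that depends strongly on the pulse positions [2,5]. Peleg and Huynh [6] avoided this effect by using a waveguide array with nearest-neighbor (NN) interaction. They derived a $J$-dimensional LV model and confirmed it by simulations for $J=3$, 4, and 5. The later study of chaotic energy dynamics in Ref. [7] also uses NN coupling, with cubic gain and loss.

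These works leave three problems open. First, they give no closed amplitude model with three-pulse interaction, so broadband transmission of $J>2$ sequences in one waveguide is not covered. Second, radiation is neglected in the derivations, and uniformity in $J$ is inferred from a few simulations. Third, the switching conditions of Ref. [6] are approximate and restrict the initial amplitudes.

In this paper we address all three problems for weak gain-loss and fast collisions. We show that an arbitrarily small relative chirp of the frequency grid removes the position dependence of three-pulse interaction. The resulting LV model has a stability window for every $J$ in a fully coupled system. We give setups that lead from arbitrary positive amplitudes to any on-off pattern. Our main theorem proves that these setups work for the coupled-NLS model, with the NN array as a special case. We also show that stability of the origin, the criterion used in Ref. [6] against radiative instability, is not sufficient in general.

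Several of our tools come from other settings. Mean-field coupling at large group velocity mismatch is known for counterpropagating waves [8,9], and unequal channel spacing is a known remedy for four-wave mixing [10]. The energy method is Weinstein's [11]. Antonelli and Shakarov [12] combined it with a first-order correction to treat cnoidal waves under linear damping. Kapitula and Sandstede [13] studied the spectral stability of single pulses in GL perturbations of the NLS equation. In the present problem there is no spectral filtering and the soliton core amplifies radiation, so a further estimate is needed to show that the radiation is damped on average.

Section II introduces the models. Section III analyzes the LV model and constructs the switching setups. Section IV states and proves the main theorem, and Section V gives our conclusions. Appendix A contains the estimate for radiation near the soliton core.

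## II. Coupled-NLS, mean-field, and Lotka-Volterra models

### A. The perturbed coupled-NLS model with general coupling

We use the dimensionless variables of Ref. [6] and scale the desired amplitude to 1. With $\rho_j=|\psi_j|^2$, the model is

$$
i\partial_z\psi_j+\partial_t^2\psi_j+\Big(2\rho_j+4\sum_k\sigma_{jk}\rho_k\Big)\psi_j=i\epsilon G_j\psi_j, \tag{1}
$$

$$
G_j=\frac{\gamma_j}{2}+\kappa\rho_j-\rho_j^2+\sum_k\sigma_{jk}\big(2\kappa\rho_k-6\rho_j\rho_k-3\rho_k^2\big)-6\sum_{k,l}\tau_{jkl}\rho_k\rho_l. \tag{2}
$$

The coefficients of linear gain-loss, cubic gain, and quintic loss are $\epsilon\gamma_j$, $\epsilon\kappa$, and $\epsilon$. The line consists of finitely many spans, on each of which $\gamma_j$ and $\kappa$ are constant. The couplings $\sigma_{jk}$ and $\tau_{jkl}=\tau_{jlk}$ are nonnegative and vanish when two indices coincide.

The model of Ref. [6] has $\sigma_{j,j\pm1}=\sigma$ and all other couplings zero. We call the system *fully coupled* if $\sigma_{jk}=\sigma$ and $\tau_{jkl}=\sigma^2$. For $\sigma=1$, this is the usual coupled-mode description of a single waveguide [5].

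We say that the *load* is at most $s$ if, for every $j$,

$$
\frac1T\sum_k\sigma_{jk}\le s,\qquad \frac1{T^2}\sum_{k,l}\tau_{jkl}\le s^2. \tag{3}
$$

The NN array has load $2\sigma/T$, which equals $1/75$ in the simulations of Ref. [6]. A fully coupled system has load $\sigma(J-1)/T$.

Each sequence has one pulse per time slot. We write

$$
\psi_j(t,z)=e^{i\beta_jt-i\beta_j^2z}u_j(t-2\beta_jz,z),\qquad u_j(t+T,z)=e^{i\vartheta_j}u_j(t,z),
$$

with arbitrary constant phases $\vartheta_j$. Let $\|\cdot\|$ be the $H^1$ norm on $I=[-T/2,T/2]$, and let $\phi_\eta(x)=\eta\,\mathrm{sech}(\eta x)$. The distance from a soliton sequence of amplitude $\eta\ge0$ is

$$
d(u,\eta)=\inf_{\alpha,y,\xi}\big\|e^{-i\alpha-i\xi x}u(y+x)-\phi_\eta(x)\big\|. \tag{4}
$$

It measures both amplitude error and radiation, and $d(\psi_j,\eta)=d(u_j,\eta)$.

### B. The mean-field model for fast nonresonant collisions

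We call the frequency grid *$(N,D)$-nonresonant* if $|\beta_j-\beta_k|\ge D$ whenever $\sigma_{jk}>0$, and

$$
|m(\beta_j-\beta_k)+n(\beta_j-\beta_l)|\ge D \tag{5}
$$

whenever $\tau_{jkl}>0$ and the integers $m,n$ satisfy $0<|m|+|n|\le N$. For the NN array, condition (5) is empty and equal spacing is allowed.

In general, one can take $\beta_j=\Delta\beta\,(j+qj^2)$ with any irrational $q>0$, however small. If the left side of (5) vanished, irrationality would give

$$
m(j-k)+n(j-l)=0,\qquad m(j^2-k^2)+n(j^2-l^2)=0.
$$

These equations force $m=n=0$. Hence the grid is $(N,D)$-nonresonant for large $\Delta\beta$. This remains true if the $\beta_j$ are rounded to multiples of $2\pi/T$, as a closed loop requires.

Set $\eta_j=\frac12\int_I|u_j|^2dt$. In Eq. (1), replace each factor $\rho_k$ or $\rho_k^2$ with $k\neq j$ by its mean over a slot. The Kerr coupling then contributes only a $z$-dependent phase. Removing this phase gives the mean-field model

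$$
\partial_zu_j=i\big(\partial_t^2u_j+2|u_j|^2u_j\big)+\epsilon\big(a_j+\Delta a_j+b_j|u_j|^2-|u_j|^4\big)u_j, \tag{6}
$$

where

$$
a_j=\frac{\gamma_j}{2}+\frac4T\sum_k\sigma_{jk}(\kappa\eta_k-\eta_k^3)-\frac{24}{T^2}\sum_{k,l}\tau_{jkl}\eta_k\eta_l,
\qquad b_j=\kappa-\frac{12}{T}\sum_k\sigma_{jk}\eta_k, \tag{7}
$$

$$
\Delta a_j=-\frac3T\sum_k\sigma_{jk}\Big(\int_I|u_k|^4dt-\frac43\eta_k^3\Big). \tag{8}
$$

**Proposition 1.** *Let an $H^1$ solution of Eq. (6) on $[0,z_f]$ and a tolerance $\nu>0$ be given. There are $N$ and $D$ such that, on every $(N,D)$-nonresonant grid, the solution of Eq. (1) with the same initial envelopes exists on $[0,z_f]$. Up to the phases just removed, its envelopes stay within $\nu$ of the mean-field solution in $H^1$.*

*Proof.* Let $u^0$ be the mean-field solution with the phases restored. Write the exact and mean-field equations as $\partial_zu=i\partial_t^2u+F(u,z)$ and $\partial_zu^0=i\partial_t^2u^0+F^0(u^0,z)$. In $F_j$, the intensity of sequence $k$ is evaluated at $t+2(\beta_j-\beta_k)z$.

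The space $H^1$ is an algebra and translations are isometries. Therefore $F$ and $F^0$ are Lipschitz on bounded sets, uniformly in the grid. By Duhamel's formula and Gronwall's inequality, it suffices to make

$$
R(z)=\int_0^ze^{i(z-z')\partial_t^2}\big[F(u^0,z')-F^0(u^0,z')\big]dz'
$$

uniformly small on $[0,z_f]$.

Approximate $u^0$ uniformly in $H^1$ by a $C^1$ path of finite Fourier sums. This changes $R$ by an arbitrarily small amount, independently of the grid. For such a path, the integrand on each span is a finite sum of grid-independent $C^1$ functions multiplied by $e^{4\pi i\Omega z'/T}$. Here $\Omega=m(\beta_j-\beta_k)+n(\beta_j-\beta_l)$, with $n=0$ in the two-pulse terms. The terms with $m=n=0$ are exactly those subtracted in $F^0$. Choose $N$ to cover all the remaining terms. Integration by parts then bounds each of them by $O(1/D)$. ∎

On an equally spaced grid, terms such as $k=j-1$, $l=j+1$, $m=n=1$ have $\Omega=0$ and survive the averaging. They depend on the relative pulse positions, in line with Ref. [5]. Condition (5) eliminates them.

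### C. The generalized LV model with three-pulse interaction

The integrals of $\phi_\eta^2$, $\phi_\eta^4$, and $\phi_\eta^6$ over the line are $2\eta$, $4\eta^3/3$, and $16\eta^5/15$. Inserting soliton profiles into the energy balance of Eq. (6), with $\zeta=\epsilon z$, gives

$$
\frac{d\eta_j}{d\zeta}=\eta_jf_j,\qquad f_j=2a_j+\frac43b_j\eta_j^2-\frac{16}{15}\eta_j^4. \tag{9}
$$

Explicitly,

$$
f_j=\gamma_j+\frac43\kappa\eta_j^2-\frac{16}{15}\eta_j^4+\frac8T\sum_k\sigma_{jk}\eta_k\big(\kappa-2\eta_j^2-\eta_k^2\big)-\frac{48}{T^2}\sum_{k,l}\tau_{jkl}\eta_k\eta_l. \tag{10}
$$

For NN coupling this is the model of Ref. [6]. The last sum is the three-pulse contribution. The use of soliton profiles is justified in Section IV.

## III. Stability and bifurcation analysis for the generalized LV model

### A. Introduction: operating states and stability conditions

Let $A$ be the nonempty set of sequences that should be on. Define $\eta^A_j=1$ for $j\in A$ and $\eta^A_j=0$ otherwise. For $j\in A$, choose $\gamma_j$ so that $f_j(\eta^A)=0$. The Jacobian matrix of the on sequences is then

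$$
\mathcal J_{jj}=\frac83\Big(b_j-\frac85\Big),\qquad
\mathcal J_{jk}=\frac{8\sigma_{jk}}{T}(\kappa-5)-\frac{96}{T^2}\sum_{l\in A}\tau_{jkl}\quad(k\ne j). \tag{11}
$$

We call such a span *$(K,\lambda)$-stable* if it satisfies two conditions:

- **(S1)** $\|e^{\zeta\mathcal J}\|\le Ke^{-\lambda\zeta}$ for $\zeta\ge0$, in the operator norm induced by the maximum norm.
- **(S2)** $a_j(\eta^A)\le-\lambda$ for all $j$.

Condition (S1) controls the amplitudes. Condition (S2) controls the radiation, since $\epsilon a_j$ is the gain that weak waves experience while the other sequences are present. For $j\notin A$ it can always be met by lowering $\gamma_j$. For $j\in A$, Eq. (9) gives

$$
a_j(\eta^A)=-\frac23\Big(b_j-\frac45\Big). \tag{12}
$$

Reference [6] instead requires stability of the origin, that is, $\gamma_j<0$. To compare the two criteria, let all sequences be on, with $\tau_{jkl}=0$ and $\sum_k\sigma_{jk}=sT$ for all $j$. The origin is stable for $\kappa>(4/5+18s)/(1+6s)$, while $a_j<0$ requires $\kappa>4/5+12s$. For $s>1/60$ the first threshold is the lower one, and Proposition 4(c) below shows that transmission is unstable between them. The simulations of Ref. [6] satisfy both criteria.

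### B. Stability analysis for fully coupled systems

Let $A$ have $n\ge2$ elements, and set $\mu=\sigma/T$ and $b=\kappa-12\mu(n-1)$.

**Proposition 2.** *Let $0<\mu<1/12$. In a fully coupled system, conditions (S1) and (S2) for the on sequences hold with some $\lambda>0$ if and only if*

$$
\frac45<b<b_c\equiv\frac{8/5-15\mu+36\mu^2}{1-3\mu}. \tag{13}
$$

*This interval is nonempty and independent of $n$ and $J$. One can take $K=3$, with $\lambda$ independent of $n$ and $J$.*

*Proof.* By Eq. (11), every off-diagonal entry of $\mathcal J$ equals

$$
8\mu(\kappa-5)-96\mu^2(n-2)=-8\mu(5-b-12\mu).
$$

Thus $n$ cancels. The eigenvalues on vectors with zero sum and on constant vectors are

$$
\lambda_1=\tfrac83\big(b-\tfrac85\big)+8\mu(5-b-12\mu),\qquad
\lambda_2=\lambda_1-8n\mu(5-b-12\mu).
$$

The inequality $\lambda_1<0$ is equivalent to $b<b_c$. Since $b_c<8/5$, it implies $\lambda_2<\lambda_1$. If $\Pi$ is the averaging matrix, then $e^{\zeta\mathcal J}=e^{\lambda_1\zeta}(1-\Pi)+e^{\lambda_2\zeta}\Pi$, whose norm is at most $3e^{\lambda_1\zeta}$. Equation (12) gives the lower end of the interval. Finally, $b_c-4/5=36(\mu-1/12)(\mu-4/15)/(1-3\mu)>0$. ∎

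For example, a single waveguide with $T=15$ and all sequences on has the window $0.8<\kappa-0.8(J-1)<0.95$ for every $J\ge2$.

The cancellation of $n$ is due to three-pulse interaction. If that term is deleted, the eigenvalue on constant vectors becomes $\frac83(b-\frac85)+8s(b+12s-5)$, where $s=\mu(n-1)$. For $b>4/5$ this exceeds $96s^2-33.6s-32/15$, which is positive for $s\ge0.41$. Without the three-pulse term, therefore, no stable window exists at high load.

### C. Setups for stabilization and switching from arbitrary amplitudes

The following setups first turn off the cubic gain, which removes the bistability, and then restore it. As in the improved setups of Ref. [6], the linear gain-loss depends on whether a sequence should be on or off.

**Proposition 3.** *Fix $s$, $r>0$, and $0<\eta_-<\eta_+$. Consider solutions of Eq. (9) that start in $[\eta_-,\eta_+]^J$, with load at most $s$.*

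*(a) For any $s$, two spans bring all these solutions to within $r$ of $\eta^A$ in the maximum norm.*

*(b) If $s\le1/30$, the following setup makes them converge exponentially to $\eta^A$. A sufficiently long first span has $\kappa=0$, with $\gamma_j=1.7$ on $A$. The final span has $\kappa=1.3$, with $f_j(\eta^A)=0$ on $A$. In both spans, $\gamma_j=-1$ off $A$. The final span is $(1,1/15)$-stable.*

*In both cases, the slow distance needed to come within $r$, the bounds on the coefficients, and positive upper and lower bounds on the amplitudes up to that distance depend only on $s$, $r$, and $\eta_\pm$.*

*Proof.* When $\kappa=0$, all coupling terms in Eq. (10) are nonpositive. Also, $f_j$ is bounded on bounded sets, uniformly under (3). An upper bound on the amplitudes therefore gives a positive lower bound on any finite interval.

(a) Take $\kappa=0$, with $\gamma_j=16X^4/15$ on $A$ and $\gamma_j=-1$ off $A$, where $X$ is large. After a finite distance, all amplitudes are at most $X+1$, and those off $A$ are at most 1. From then on, for $j\in A$,

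$$
\tfrac{16}{15}(X^4-\eta_j^4)-CX^3\le f_j\le\tfrac{16}{15}(X^4-\eta_j^4),
$$

with $C$ depending only on $s$. After a further finite distance, $\eta_j=X+O(1)$ on $A$.

The second span has slow length $L$, with $\kappa=0$ and $\gamma_j=-(\ln X)/L$ for all $j$. It multiplies each amplitude by $X^{-1}e^{O(LX^4)}$. Choosing $X$ large and then $L$ small proves (a).

(b) In the first span, $f_j\le-1$ off $A$. On $A$, we have $f_j<-0.03$ whenever $\eta_j\ge1.13$. Once all amplitudes are at most 1.13, any $j\in A$ with $\eta_j\le0.87$ has

$$
f_j\ge1.7-0.612-0.841-0.069>0.17.
$$

Thus the first span achieves $V\equiv\max_{j\in A}|\eta_j-1|\le0.13$, and it makes $\eta_{\rm off}\equiv\max_{j\notin A}\eta_j$ as small as we wish.

In the final span, maximizing the terms of Eq. (10) separately gives $f_j\le-1+0.705+0.153<-0.14$ off $A$. For $j\in A$ and $x=\eta_j$,

$$
f_j=\tfrac43(x^2-1)\big[1.3-\tfrac45(x^2+1)\big]+\frac8T\sum_{k\in A}\sigma_{jk}\Gamma(x,\eta_k)-\frac{48}{T^2}\sum_{k,l\in A}\tau_{jkl}(\eta_k\eta_l-1)+O(\eta_{\rm off}),
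$$

where $\Gamma(x,y)=1.3(y-1)-2x^2y-y^3+3$. For $V\le0.13$, the function $\Gamma$ decreases in $y$, and

$$
\Gamma(1-V,1+V)=V(0.3-V-3V^2)\ge0,\qquad \Gamma(1+V,1-V)=-V(0.3+V-3V^2)\le0.
$$

So at an index with $x=1\pm V$, the two-pulse sum pushes $x$ toward 1. The first term does so too, with magnitude at least $0.26V$. The three-pulse sum has magnitude at most $0.114V$. The upper right derivative of $V$ is therefore at most $-0.1V+C\eta_{\rm off}$. If $\eta_{\rm off}$ starts small, the bound $V\le0.13$ persists and $V$ decays exponentially.

Finally, Eq. (11) gives $\mathcal J_{jj}+\sum_{k\ne j}|\mathcal J_{jk}|\le-0.8+96s^2<-0.69$, which proves (S1). Since $b_j\ge0.9$, Eq. (12) gives $a_j\le-1/15$ on $A$. Off $A$, Eq. (7) gives $a_j\le-0.46$. ∎

## IV. Stabilization and switching in the perturbed coupled-NLS model

### A. Introduction: statement of the results

We now show that the predictions of Section III hold when radiation is included.

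**Theorem.** *Fix positive numbers $s,B,K,\lambda$ and $0<\eta_-<\eta_+$. There are positive constants $C,c,T_0,\epsilon_0,d_0$, depending only on these numbers, with the following property.*

*Let $J$ and $A$ be arbitrary, let $T\ge T_0$ and $0<\epsilon\le\epsilon_0$, and let the load be at most $s$. Let the final span be $(K,\lambda)$-stable for $A$, with $|\kappa|,|\gamma_j|\le B$. Precede it by the spans of Proposition 3 for a suitably small $r$. Suppose that $d(u_j(\cdot,0),\eta_j^0)\le d_0$ for some amplitudes $\eta_j^0\in[\eta_-,\eta_+]$.*

*Then for every $z_f$ there are $N$ and $D$ such that, on every $(N,D)$-nonresonant grid, the solution of Eq. (1) exists on $[0,z_f]$ and satisfies*

$$
\max_j d\big(\psi_j(\cdot,z),\eta^A_j\big)\le C\big(e^{-c\epsilon z}+\epsilon+e^{-cT}\big),\qquad 0\le z\le z_f. \tag{14}
$$

Proposition 3(b) supplies a suitable final span for every network with load at most $1/30$, including NN arrays of any size. Proposition 2 supplies one for fully coupled systems at any prescribed load.

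The theorem rests on the following result for the mean-field model. Write $\delta=\epsilon+e^{-cT}$ and $d_A(z)=\max_jd(u_j(\cdot,z),\eta_j^A)$.

**Proposition 4.** *Assume the bounds $s$ and $B$. For large $T$ and small $\epsilon$, solutions of Eq. (6) have the following properties, with constants and thresholds independent of $J$.*

*(a) Let a solution $\eta^{LV}$ of Eq. (9) stay in $[\eta_-,\eta_+]^J$ for $\zeta\le\zeta_1$. If $d_{\rm in}=\max_jd(u_j(\cdot,0),\eta_j^{LV}(0))$ is small, then*

$$
\max_jd\big(u_j(\cdot,z),\eta_j^{LV}(\epsilon z)\big)\le C(d_{\rm in}+\delta)\quad\text{for }\epsilon z\le\zeta_1.
$$

*Here the constants also depend on $\zeta_1$ and on the number of spans.*

*(b) In a $(K,\lambda)$-stable span, there is $d_*>0$ such that $d_A(0)\le d_*$ implies*

$$
d_A(z)\le C\big(d_A(0)e^{-c\epsilon z}+\delta\big)\quad\text{for all }z\ge0.
$$

*(c) Let all sequences be on, with $f_j(\eta^A)=0$ and $a_j(\eta^A)\ge\lambda$ for all $j$. If $\max_j\inf_\eta d(u_j(\cdot,0),\eta)\ge C\delta$, then $d_A(z)$ reaches a fixed value $d_*>0$ at some distance.*

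### B. Soliton parameters and radiation energy

Consider one component of Eq. (6) near a soliton whose amplitude lies in $[\eta_-/2,2\eta_+]$. We drop the index $j$, write $\phi=\phi_\eta$, and let $G=a+\Delta a+b|u|^2-|u|^4$. Brackets denote the real $L^2$ product. Exponentially decaying profiles are smoothly cut off near the ends of $I$. We set $\theta=e^{-cT}$, with $c$ so small that all resulting errors are $O(\theta^2)$. We also use the local norm

$$
\|v\|_{\rm loc}^2=\int_Ie^{-\eta_-|x|/4}\big(|v|^2+|v_x|^2\big)dx.
$$

The differential identities below hold for smooth solutions and extend to $H^1$ solutions by approximation.

*Decomposition.* Define $\xi=(2\eta)^{-1}\,\mathrm{Im}\int_I\bar uu_t\,dt$, and write

$$
u(y+x)=e^{i\alpha+i\xi x}U(x),\qquad U=\phi+v,\qquad v=v_1+iv_2.
$$

Since $\langle\phi_x,x\phi\rangle=-\eta$ and $\langle\phi,\partial_\eta\phi\rangle=1$, the implicit function theorem fixes $y$ and $\alpha$ by

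$$
\langle v_1,x\phi\rangle=\langle v_2,\partial_\eta\phi\rangle=0. \tag{15}
$$

It also shows that $\|v\|+|\eta-\eta'|$ and $d(u,\eta')$ are comparable, up to $O(\theta)$, when they are small and $\eta'$ lies in the above range. The definitions of $\eta$ and $\xi$ give

$$
2\langle v_1,\phi\rangle=-\|v\|_{L^2}^2+O(\theta^2),\qquad \langle v_2,\phi_x\rangle=O(\|v\|^2+\theta^2). \tag{16}
$$

Let $L_+=-\partial_x^2+\eta^2-6\phi^2$ and $L_-=-\partial_x^2+\eta^2-2\phi^2$. Substitution into Eq. (6) yields

$$
v_z=L_-v_2-iL_+v_1+i\mathcal N+\epsilon GU-\eta_z\partial_\eta\phi+p_1U_x-i(p_2+\xi_zx)U+O(\theta^2). \tag{17}
$$

Here $p_1=y_z-2\xi$, $p_2=\alpha_z-\xi y_z+\xi^2-\eta^2$, and $|\mathcal N|\le C(\phi|v|^2+|v|^3)$. The balance laws for energy and momentum give

$$
\eta_z=\epsilon\int_I G|U|^2=\epsilon\big[\eta f+O(\|v\|+|\Delta a|+\theta)\big],\qquad
\xi_z=\frac\epsilon\eta\int_I G\,\mathrm{Im}(\bar UU_x)=O(\epsilon\|v\|). \tag{18}
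$$

Now differentiate (15) and use $L_-(x\phi)=-2\phi_x$ and $L_+\partial_\eta\phi=-2\eta\phi$. By (16), the terms linear in $v$ are of second order, so

$$
|p_1|+|p_2|\le C(\|v\|^2+\delta). \tag{19}
$$

*Radiation energy.* Define

$$
W=S(U)-\tfrac43\eta^3,\qquad S(U)=\int_I\big(|U_x|^2-|U|^4+\eta^2|U|^2\big)dx.
$$

Expansion about $\phi$ gives $W=Q(v,v)+O(\|v\|^3+\theta^2)$, where $Q$ is the bilinear form of $L_+$ on real parts and $L_-$ on imaginary parts.

On the line, $Q(v,v)\ge c\|v\|_{H^1}^2$ whenever the four products in (15) and (16) vanish [11]. To transfer this bound to $I$, take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|x|<T/8$ and $\chi_1=0$ for $|x|>T/4$. The localization error is $O(T^{-2})\|v\|^2$. The function $\chi_1v$ satisfies the four conditions up to $O(\|v\|^2+\theta^2)$, and the potentials are exponentially small on the support of $\chi_2$. Hence $W$ is comparable to $\|v\|^2$, up to $O(\theta^2)$.

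The quantity $W$ is a function of the three basic invariants of the NLS equation. Its derivatives with respect to the parameters $\eta$ and $\xi$ vanish by their definitions. Therefore $W_z=\epsilon S'(U)[GU]$ exactly.

We expand this identity in $v$. Apart from $2(a+\Delta a)Q(v,v)$, every quadratic term contains a decaying profile. Thus

$$
W_z=\epsilon\big[2Q(v,G_0\phi)+2aW+O(\mathcal R)\big],
$$

where $G_0=a+b\phi^2-\phi^4$ and

$$
\mathcal R=\|v\|_{\rm loc}^2+|\Delta a|^2+\|v\|^3+\delta\|v\|+\delta^2.
$$

Write $G_0\phi=h+\eta f\,\partial_\eta\phi$. By Eq. (9), $\langle h,\phi\rangle=0$ on the line. Equation (16) then gives

$$
2Q(v,G_0\phi)=2\langle v_1,L_+h\rangle+2\eta^2f\|v\|_{L^2}^2+O(\theta^2).
$$

The term linear in $v$ is a total derivative to the required accuracy. To see this, test the imaginary part of Eq. (17) against $h$. Using $\langle h,\phi\rangle=0$, $h_z=O(\epsilon)$, and Eqs. (18) and (19), we find

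$$
\frac d{dz}\langle v_2,h\rangle=-\langle v_1,L_+h\rangle+O(\mathcal R).
$$

Restoring the index, define $E_j=W+2\epsilon\langle v_2,h\rangle+C_1\delta^2$. For a large fixed $C_1$, this is comparable to $\|v_j\|^2+\delta^2$, and

$$
\frac{dE_j}{dz}=\epsilon\Big[2a_jE_j+2\eta_j^2f_j\|v_j\|_{L^2}^2+O\big(\|v_j\|_{\rm loc}^2+|\Delta a_j|^2+E_j^{3/2}+\delta E_j^{1/2}\big)\Big]. \tag{20}
$$

*Sequences that are off.* If $d(u_j,0)$ is small, fix a constant $\xi$ that attains the infimum in Eq. (4). Put $U=e^{-i\xi x}u_j$ and $E_j=\int_I(|U_x|^2-|U|^4+|U|^2)dx$. This NLS invariant is comparable to $\|U\|^2$. Moreover, $\eta_j\le CE_j$ and

$$
\frac{dE_j}{dz}=\epsilon\big[2a_j+2\Delta a_j+O(E_j)\big]E_j. \tag{21}
$$

For these sequences we set $\|v_j\|_{\rm loc}=0$.

*Coupling between sequences.* Let $E=\max_jE_j$. Equations (3) and (8) and the Cauchy-Schwarz inequality give

$$
|\Delta a_j|^2\le C\Big(\sum_k\frac{\sigma_{jk}}T\|v_k\|_{\rm loc}^2+E^2+\delta^2\Big). \tag{22}
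$$

The other sequences enter all our estimates through sums controlled by (3). This is why the constants are independent of $J$.

The local terms in Eq. (20) can be positive and as large as the damping term. The next lemma, proved in Appendix A, shows that they are small on average.

**Lemma.** *For every $\nu>0$ there are $Z,r_0,T_1,\Lambda>0$ with the following property. Suppose that $T\ge T_1$, and that $|\eta-1|\le r_0$ and $r\equiv\sup\|v\|\le r_0$ on an interval of length $Z$. Then, on that interval,*

$$
\frac1Z\int\|v\|_{\rm loc}^2\,dz\le\nu r^2+\Lambda\delta^2. \tag{23}
$$

*The constants depend on $a+\Delta a$ and $b$ only through a bound on their size.*

### C. Proofs of Proposition 4 and of the theorem

*Proposition 4(a).* While the decomposition is valid, Eqs. (20) and (22) give $dE_j/dz\le C\epsilon E$. At the end of a span, $h$ jumps and $E$ changes by a bounded factor. Hence $E\le C(d_{\rm in}+\delta)^2$ for $\epsilon z\le\zeta_1$.

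The vector field of Eq. (9) is Lipschitz in the maximum norm, uniformly under (3). Equation (18) and Gronwall's inequality therefore give $|\eta_j-\eta_j^{LV}|\le C(d_{\rm in}+\delta)$. For small $d_{\rm in}$ and $\delta$, these bounds keep the decomposition valid up to $\zeta_1$.

*Proposition 4(b).* Let $V=\max_{j\in A}|\eta_j-1|$, and work in the region $V\le r_1$, $E\le r_1^2$. There $a_j\le-\lambda+Cr_1$ for all $j$, and $|f_j|\le Cr_1$ on $A$. For small $r_1$, Eqs. (20)-(22) imply

$$
\frac{dE_j}{dz}\le-\epsilon\lambda E_j+C\epsilon\Big(\|v_j\|_{\rm loc}^2+\sum_k\frac{\sigma_{jk}}T\|v_k\|_{\rm loc}^2+r_1E+\delta^2\Big). \tag{24}
$$

Choose $\nu$ small, then $r_1$ small enough for the lemma to apply, and then $\epsilon$ so that $\epsilon Z$ is small. On $[z,z+Z]$ the quantity $E$ is at most $2E(z)$. Integrate (24) over this interval and apply (23) to each on sequence:

$$
E(z+Z)\le\big[e^{-\lambda\epsilon Z}+C\epsilon Z(\nu+r_1)\big]E(z)+C(1+\Lambda)\epsilon Z\delta^2.
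$$

The constant multiplying $\nu+r_1$ does not depend on these choices, so the bracket can be made at most $1-\lambda\epsilon Z/2$. Iteration gives

$$
E(z)\le C\big(E(0)e^{-\lambda\epsilon z/2}+\delta^2\big). \tag{25}
$$

On $A$, Eq. (18) reads

$$
\frac{d\eta_j}{dz}=\epsilon\Big[\sum_{k\in A}\mathcal J_{jk}(\eta_k-1)+O\big(r_1V+E^{1/2}\big)\Big].
$$

For small $r_1$, Duhamel's formula with (S1) and (25) gives

$$
V(z)\le C\big(V(0)+E(0)^{1/2}\big)e^{-\lambda\epsilon z/4}+C\delta. \tag{26}
$$

If $d_A(0)$ and $\delta$ are small compared with $r_1$, the bounds (25) and (26) prevent exit from the region. The solution is then bounded in $H^1$ on finite intervals, so it is global. This proves (b).

*Proposition 4(c).* Equation (20) is two-sided. When all $a_j(\eta^A)\ge\lambda$, it gives the reverse of (24), with leading term $+\epsilon\lambda E_j$ and the error terms subtracted. Apply this inequality to an index that attains $E(z)$. As long as the solution remains in the region,

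$$
E(z+Z)\ge(1+\lambda\epsilon Z/2)E(z)-C\epsilon Z\delta^2.
$$

If $E(0)$ is a sufficiently large multiple of $\delta^2$, then $E$ grows geometrically. The solution must therefore leave the region, and at the exit $d_A\ge cr_1$. ∎

*The theorem.* Take $d_*$ from Proposition 4(b). Choose $r$ so that $\|\phi_\eta-\phi_{\eta'}\|\le d_*/2$ whenever $\eta'\in\{0,1\}$, $\eta\ge0$, and $|\eta-\eta'|\le r$. Proposition 3 brings the LV solution within $r$ of $\eta^A$ at a uniformly bounded slow distance $\zeta_1$, with uniform amplitude bounds along the way.

For small $d_0$ and $\epsilon_0$ and large $T_0$, Proposition 4(a) then gives $d_A(\zeta_1/\epsilon)\le d_*$. Proposition 4(b) applies from that point on, and so (14) holds for the mean-field solution at all $z$. Finally, Proposition 1 with a sufficiently small tolerance transfers the bound to Eq. (1) on $[0,z_f]$. ∎

## V. Conclusions

We obtained stabilization and switching of colliding soliton sequences with generic GL gain-loss without assuming NN interaction. On a nonresonant grid, three-pulse interaction adds one explicit quadratic term to the LV model. In a fully coupled system, this term keeps the width of the stability window independent of $J$. The predictions of the LV model were then proved for the coupled-NLS model, for every on-off pattern and with errors uniform in $J$ at bounded load. For the NN array, this establishes in an asymptotic regime the scalability that Ref. [6] inferred from simulations.

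The results have the following limits.

- The thresholds $T_0$ and $\epsilon_0$ are not explicit, so the theorem does not certify the particular values simulated in Ref. [6].
- These thresholds depend on the load. In a fully coupled system, the theorem therefore covers $J\le1+sT/\sigma$ for any prescribed $s$ and large $T$, although Proposition 2 holds for all $J$.
- The required $N$ and $D$ may depend on $z_f$, $\epsilon$, the system, and the initial envelopes. Stability at all distances is proved only for the mean-field model. At fixed frequency spacing, resonant sidebands [14] may eventually matter.
- Perturbations have the period of the time slot, and equal spacing is excluded when three-pulse terms are present.

## Appendix A: Mean local decay of the radiation

We prove the lemma of Section IV B. The symmetries of Eq. (6) allow us to take the interval to be $[0,Z]$, with $\xi=y=\alpha=0$ at $z=0$.

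Let $\Phi=e^{i\alpha+i\xi(t-y)}\phi(t-y)$, cut off and extended with the boundary condition of $u$, and let $w=u-\Phi$. By (18) and (19), for fixed $Z$ the quantities $\xi$, $y$, and $\alpha-z$ tend to zero with $r_0$ and $\delta$. When they are small, the global and local norms of $w$ and $v$ agree within a factor of 2. The same estimates give

$$
w_z=iw_{tt}+g,\qquad g=2i\big(2|\Phi|^2w+\Phi^2\bar w\big)+O(r^2+\delta)\ \text{ in }H^1. \tag{A1}
$$

In particular, $\|g\|\le C(r+\delta)$.

*High frequencies.* Let $\mathcal P$ be a smooth, compactly supported Fourier multiplier equal to 1 for $|\omega|\le\omega_0$. We use the Montgomery-Vaughan inequality [15]: if the real numbers $\lambda_n$ are separated by at least $\varkappa$, then

$$
\int_0^1\Big|\sum_nc_ne^{i\lambda_nz}\Big|^2dz\le\Big(1+\frac{2\pi}\varkappa\Big)\sum_n|c_n|^2.
$$

The Fourier frequencies $\omega$ of $w$ have spacing $2\pi/T$. On each of the half-lines $\pm\omega\ge\omega_0$, the numbers $\omega^2$ are thus separated by at least $4\pi\omega_0/T$. For any $F$ with the boundary condition of $u$, it follows that

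$$
\sup_t\int_0^1\big|e^{iz\partial_t^2}(1-\mathcal P)F\big|^2dz\le C\big(T^{-1}+\omega_0^{-1}\big)\|F\|_{L^2}^2.
$$

Apply this to Duhamel's formula for $w$ and $w_t$ on each unit interval, using Minkowski's inequality. For integer $Z$ we obtain

$$
\frac1Z\int_0^Z\|(1-\mathcal P)w\|_{\rm loc}^2\,dz\le C\big(T^{-1}+\omega_0^{-1}\big)(r+\delta)^2, \tag{A2}
$$

with $C$ independent of $Z$. Fix $\omega_0$ so that $C/\omega_0<\nu/32$.

*Low frequencies on the line.* Take $\eta=1$. Let $\mathcal H\subset H^1(\mathbb R)$ be the real subspace on which the four products in (15) and (16) vanish. The operator $\mathcal Aw=L_-w_2-iL_+w_1$ generates a group that preserves both $\mathcal H$ and the norm $Q^{1/2}$ on it [11].

This group has no eigenvectors in the complexification of $\mathcal H$, a known property of the cubic NLS soliton [16]. It can be checked from the factorization in Ref. [17], which gives

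$$
\mathcal D^2L_+L_-=(1-\partial_x^2)^2\mathcal D^2,\qquad \mathcal D=\partial_x+\tanh x.
$$

For an eigenvector, $w_2$ is an eigenfunction of $L_+L_-$ or zero. Since $(1-\partial_x^2)^2$ has no eigenvalues, $\mathcal D^2w_2=0$, so $w_2$ lies in the span of $\phi$ and $x\phi$. The orthogonality conditions force $w_2=0$. Then $L_+w_1=0$, so $w_1$ is a multiple of $\phi_x$, and it vanishes as well.

We now use the uniform RAGE theorem [18]. It states that if a unitary group $\mathcal U(z)$ has no eigenvectors and $\mathcal C$ is compact, then $Z^{-1}\int_0^Z\|\mathcal C\,\mathcal U(z)w\|^2dz\to0$ uniformly on bounded sets. The map $\mathcal P$ is compact from $H^1(\mathbb R)$ to the space with the local norm. We can therefore fix an integer $Z$ such that

$$
\frac1Z\int_0^Z\|\mathcal Pe^{z\mathcal A}w\|_{\rm loc}^2\,dz<\frac\nu{32}\qquad\text{for }w\in\mathcal H,\ \|w\|_{H^1}\le2. \tag{A3}
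$$

*Passage to the limit.* Suppose the lemma fails for this $Z$. Then there are solutions with $T_n\to\infty$, $\eta_n\to1$ uniformly, and $r_n\to0$, for which the left side of (23) exceeds $\nu r_n^2+n\delta_n^2$. That side is at most $r_n^2$, so $\delta_n/r_n\to0$.

The functions $e^{-iz}w_n/r_n$ are bounded by 2 in $H^1$ on each period. By (A1), their $z$-derivatives are locally bounded in $H^{-1}$. A subsequence therefore converges in $C([0,Z];L^2_{\rm loc})$ to a function $w_\infty$ with $\|w_\infty\|_{H^1(\mathbb R)}\le2$.

Equation (A1) shows that $\partial_zw_\infty=\mathcal Aw_\infty$. Equations (15) and (16) show that $w_\infty(0)\in\mathcal H$. By uniqueness for this linear equation, $w_\infty=e^{z\mathcal A}w_\infty(0)$.

The operator $\mathcal P$ is convolution with a Schwartz function, and $w_n/r_n$ is uniformly bounded on the line. By dominated convergence, the average of $\|\mathcal Pw_n\|_{\rm loc}^2/r_n^2$ tends to the quantity bounded in (A3). Combining this with (A2) gives

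$$
\limsup_{n\to\infty}\frac1{Zr_n^2}\int_0^Z\|v_n\|_{\rm loc}^2\,dz\le8\Big(\frac\nu{32}+\frac\nu{32}\Big)=\frac\nu2.
$$

This contradicts the choice of the sequence and proves the lemma. ∎
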